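\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[One entry of the velocity gradient]{Regularity criterion of the 3D Navier-Stokes equations involving one velocity gradient entry in $L^{\infty}_{t}L^{p}_{x}$, $p>\frac32$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider regularity criteria for the three-dimensional Navier-Stokes equations that involve only one of the nine entries of the velocity gradient. We prove that a smooth solution continues past time $T$ if any one entry, diagonal or not, lies in $L^{q}(0,T;L^{p}(\R^{3}))$ with $\frac2q+\frac3p\leq\frac43+\frac1p$ and $p>\frac32$. In particular, a bound in $L^{\infty}(0,T;L^{p}(\R^{3}))$ suffices for every $p>\frac32$. This settles the one-entry problem for time-uniform bounds in the whole subcritical range. The main step is a decomposition of the non-linear term which shows that one entry controls the scaled local energy. We also show that when the scaled energy is bounded, one entry suffices at the critical level $\frac2q+\frac3p=2$.

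\vspace{5mm}

\textbf{Keywords: Navier-Stokes equations, regularity criteria, component reduction, Morrey space}
\end{abstract}
\footnote{2020MSC : 35B65, 35Q30, 76D03}

\section{Introduction}

We consider the incompressible Navier-Stokes equations (NSE) in $\R^{3}$, with the viscosity normalized to one:
\begin{subequations}\label{NS}
\begin{align}
&\partial_{t}u+(u\cdot\nabla)u+\nabla\pi=\Delta u,\label{NSa}\\
&\nabla\cdot u=0,\hspace{3mm}u(x,0)=u_{0}(x).\label{NSb}
\end{align}
\end{subequations}
Here $u=(u_{1},u_{2},u_{3})$ is the velocity and $\pi$ is the pressure. We write $e_{1},e_{2},e_{3}$ for the standard basis, $\partial_{a}=a\cdot\nabla$ for $a\in\R^{3}$, $\nabla_{1,2}=(\partial_{1},\partial_{2},0)$ and $\Delta_{1,2}=\partial_{1}^{2}+\partial_{2}^{2}$.

Smooth solutions of finite energy satisfy
\begin{equation}\label{energy}
\lVert u(t)\rVert_{L^{2}}^{2}+2\int_{0}^{t}\lVert\nabla u\rVert_{L^{2}}^{2}dt'=\lVert u_{0}\rVert_{L^{2}}^{2}.
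\end{equation}
The rescaled field $u_{\ell}(x,t)\triangleq\ell u(\ell x,\ell^{2}t)$ is again a solution, and its energy is that of $u$ multiplied by $\ell^{-1}$. Thus \eqref{energy} is supercritical. Its scaling-invariant counterpart is the \emph{scaled energy}
\begin{equation}\label{morrey}
[f]\triangleq\sup_{x_{0}\in\R^{3},\,r>0}\frac1r\int_{B_{r}(x_{0})}\lvert f\rvert^{2}dx,
\end{equation}
for which no a priori bound is known.

Serrin's criterion \cite{Se} has the following form for the gradient, due to Beir\~ao da Veiga \cite{BdV}: the solution is regular if
\begin{equation}\label{BdV}
\nabla u\in L^{q}(0,T;L^{p}(\R^{3})),\hspace{3mm}\frac2q+\frac3p\leq2,\hspace{3mm}p>\frac32.
\end{equation}
Component reduction asks how much of $u$ or $\nabla u$ is really needed. For one velocity component, the known criteria have reached the level dictated by scaling. Chae and Wolf \cite{CW} treated $u_{3}\in L^{q}_{t}L^{p}_{x}$ with $\frac2q+\frac3p<1$, and Wang, Wu and Zhang \cite{WWZ} reached equality with a Lorentz norm in time. For critical Sobolev and Besov norms of $u_{3}$ we refer to \cite{CZ,HLLZ,GXZ}.

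Much less is known for a single entry $\partial_{j}u_{k}\in L^{q}(0,T;L^{p}(\R^{3}))$. Following Penel and Pokorn\'y \cite{PP}, Zhou and Pokorn\'y \cite{ZP} obtained regularity for $j=k$ and $\frac2q+\frac3p<\frac45$. Cao and Titi \cite{CT} covered all nine entries, under the conditions
\begin{equation}\label{CT}
\frac2q+\frac3p\leq
\begin{cases}
\frac12+\frac{3}{2p},\hspace{3mm}p>3,&\text{ if }j\neq k,\\
\frac34+\frac{3}{2p},\hspace{3mm}p>2,&\text{ if }j=k.
\end{cases}
\end{equation}
Fang and Qian \cite{FQ} relaxed these to
\begin{equation}\label{FQ}
\frac2q+\frac3p\leq
\begin{cases}
\frac{\sqrt{103p^{2}-12p+9}-9p+3}{2p},\hspace{3mm}p\geq3,&\text{ if }j\neq k,\\
\frac{\sqrt{289p^{2}-264p+144}-7p+12}{8p},\hspace{3mm}p>\frac95,&\text{ if }j=k.
\end{cases}
\end{equation}
See also \cite{ZZH} for a refinement when $j\neq k$, and \cite{GLS} for anisotropic Lebesgue spaces. Even for $q=\infty$, the thresholds $3$ and $\frac95$ in \eqref{FQ} are well above the value $\frac32$ in \eqref{BdV}. As far as we know, the following question has remained open for diagonal and off-diagonal entries alike:
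\begin{center}
\emph{Does $\partial_{j}u_{k}\in L^{\infty}(0,T;L^{p}(\R^{3}))$ imply regularity for every $p>\frac32$?}
\end{center}
We answer it affirmatively.

Our last step uses the idea behind Yamazaki's four-dimensional criteria (\cite{Y}, Proposition 3.1). One chooses a multiplier for which the part of the non-linear term that is free of the controlled components is harmless for algebraic reasons. The resulting partial estimate is then fed into the full one. In three dimensions the two steps go back to \cite{KZ,ZP} and read
\begin{equation}\label{twostep}
\begin{split}
\int(u\cdot\nabla)u\cdot\Delta_{1,2}u\,dx&\leq c\int\lvert u_{3}\rvert\lvert\nabla u\rvert\lvert\nabla\nabla_{1,2}u\rvert dx,\\
\int(u\cdot\nabla)u\cdot\Delta u\,dx&\leq c\int\lvert\nabla_{1,2}u\rvert\lvert\nabla u\rvert^{2}dx.
\end{split}
\end{equation}
The loss in \eqref{CT} and \eqref{FQ} arises because \eqref{twostep} is closed by interpolation with the supercritical bound \eqref{energy}. We will see that a weighted form of \eqref{twostep} closes with no loss if $[u(t)]$ is bounded. The task is therefore to bound the scaled energy, and here there are two obstacles.

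The first is that one entry of $\nabla u$ gives no scaling-invariant control of $u_{3}$, which is what the energy flux estimates of \cite{CW,WWZ} require. We use a different multiplier,
\begin{equation}\label{mult}
\varphi=(\nabla\partial_{3}-e_{3}\Delta)\partial_{a}\Theta,
\end{equation}
where $\Theta$ is a scalar function. It removes the pressure, and the linear terms then contain only $\partial_{a}u_{3}$. If $\Theta$ is a cut-off version of $\lvert x_{i}+x_{3}\rvert^{3}$, $i=1,2$, the leading part of the non-linear term is a multiple of the integral of $u_{i}^{2}-u_{3}^{2}$ over a plane. Thus the part free of $u_{3}$ is a square. This bounds the scaled energy at one scale by a constant times the scaled energy at a much larger scale.

The second obstacle is that this comparison has to be iterated an unbounded number of times, so the constant must be essentially one. By letting the plane vary, we show that at most scales the direction of $u$ and the direction of $x$ are close to one of three special configurations. On all three, the cut-off terms equal $\lvert u\rvert^{2}$ times one and the same scalar weight (Proposition \ref{P:alg}). A scalar weight can be propagated in time by the local energy identity, and this yields an almost monotone quantity.

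The positivity of $u\otimes u$ was used by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} and by Seregin and \v{S}ver\'ak \cite{SS} to derive Morrey bounds from hypotheses on the pressure or the head pressure. Related integral identities for $u\otimes u$ appear in \cite{DS,C}. The plan of bounding scaled energies first and deducing regularity afterwards is that of \cite{CW,WWZ}.

Our results are the following.

\begin{theorem}\label{T1}
Let $0<T<\infty$, $s>\frac72$, and let
\begin{equation}\label{class}
u\in C([0,T);H^{s}(\R^{3}))\cap L^{2}_{loc}([0,T);H^{s+1}(\R^{3}))
\end{equation}
solve \eqref{NS}. Suppose that for one pair $j,k\in\{1,2,3\}$ the function $g=\partial_{j}u_{k}$ satisfies
\begin{equation}\label{hyp}
g\in L^{q}(0,T;L^{p}(\R^{3})),\hspace{3mm}\frac2q+\frac3p\leq\frac43+\frac1p,\hspace{3mm}\frac32<p\leq\infty.
\end{equation}
Then $u$ extends in the class \eqref{class} to $[0,T')$ for some $T'>T$. In particular, this holds if $\partial_{j}u_{k}\in L^{\infty}(0,T;L^{p}(\R^{3}))$ for some $p>\frac32$.
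\end{theorem}

\begin{theorem}\label{T2}
Let $u$ solve \eqref{NS} in the class \eqref{class}, and let $a,b\in\R^{3}\setminus\{0\}$. If $g=\partial_{a}(b\cdot u)$ satisfies \eqref{hyp}, then
\begin{equation}\label{typeI}
\sup_{0\leq t<T}[u(t)]<\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $u$ solve \eqref{NS} in the class \eqref{class} and satisfy \eqref{typeI}, and let $a,b\in\R^{3}\setminus\{0\}$. If $g=\partial_{a}(b\cdot u)$ satisfies
\begin{equation}\label{hypcrit}
g\in L^{q}(0,T;L^{p}(\R^{3})),\hspace{3mm}\frac2q+\frac3p\leq2,\hspace{3mm}\frac32<p\leq\infty,
\end{equation}
then $u$ extends in the class \eqref{class} to $[0,T')$ for some $T'>T$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The right-hand sides of \eqref{CT} and \eqref{FQ} are all at most $\frac54+\frac1p$, so Theorem \ref{T1} improves them for every $p$. For example, it suffices that one entry lie in $L^{6}_{t}L^{2}_{x}$, in $L^{3}_{t}L^{3}_{x}$, or in $L^{3/2}_{t}L^{\infty}_{x}$.
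\item The inequality in \eqref{hyp} is equivalent to $\frac2q+\frac3p\leq2-\frac1q$. For $q=\infty$ we therefore obtain every subcritical exponent. For finite $q$, Theorem \ref{T1} falls short of the critical line by $\frac1q$.
\item If $u_{0}\in H^{1}(\R^{3})$, every Leray-Hopf weak solution coincides with the strong solution while the latter exists, and the latter lies in every $H^{s}$ at positive times. Hence, in the formulation of \cite{CT}, a Leray-Hopf solution with $H^{1}$ data and one entry satisfying \eqref{hyp} is strong on $[0,T]$.
\item Results in the spirit of Theorem \ref{T3}, with a hypothesis on $u_{3}$ instead of one of its derivatives, were obtained by compactness in \cite{KRZ,KN}.
\end{enumerate}
\end{remark}

Since $\frac43+\frac1p<2$, Theorem \ref{T1} follows from Theorems \ref{T2} and \ref{T3} with $a=e_{j}$, $b=e_{k}$. Section 2 collects notation and three lemmas. Theorems \ref{T2} and \ref{T3} are proved in Sections 3 and 4, and Section 5 discusses what remains open.

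\section{Preliminaries}

We write $\int f$ for $\int_{\R^{3}}f\,dx$, and $A\lesssim B$ if $A\leq cB$. The parameters on which $c$ may depend are listed at the start of Sections 3 and 4; in the lemmas below $c$ is absolute. A solution in the class \eqref{class} is smooth for $0<t<T$, its pressure is $\pi=\sum_{i,j}(-\Delta)^{-1}\partial_{i}\partial_{j}(u_{i}u_{j})$, and $[u(t)]\lesssim\lVert u(t)\rVert_{L^{3}}^{2}$ is bounded on compact subsets of $[0,T)$. For $\phi\in C_{c}^{\infty}(\R^{3})$ we have the local energy identity
\begin{equation}\label{lei}
\frac{d}{dt}\int\lvert u\rvert^{2}\phi+2\int\lvert\nabla u\rvert^{2}\phi=\int\lvert u\rvert^{2}\Delta\phi+\int(\lvert u\rvert^{2}+2\pi)u\cdot\nabla\phi,
\end{equation}
in which any function of time may be subtracted from $\pi$.

The NSE are invariant under rotations, and $a,b$ may be multiplied by non-zero scalars. We first arrange that $b=e_{3}$ and $a_{3}\geq0$, and then rotate about $e_{3}$. In this way we may assume from now on that
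\begin{equation}\label{normal}
g=\partial_{a}u_{3},\hspace{5mm}a=(\alpha,\alpha,1-\alpha),\hspace{3mm}0\leq\alpha\leq1.
\end{equation}
Diagonal entries correspond to $\alpha=0$ and off-diagonal entries to $\alpha=1$. The vectors $n^{(i)}\triangleq e_{i}+e_{3}$, $i=1,2$, satisfy $a\cdot n^{(i)}=1$.

The first lemma is a case of the refined Sobolev inequalities of G\'erard, Meyer and Oru \cite{GMO}. We recall the usual proof (cf. \cite{BCD}).

\begin{lemma}\label{L1}
For $f\in H^{2}(\R^{3})$ and $k=1,2,3$,
\begin{equation*}
\lVert f\rVert_{L^{3}}^{3}\lesssim[f]^{\frac12}\lVert f\rVert_{L^{2}}\lVert\nabla f\rVert_{L^{2}},\hspace{5mm}\lVert\partial_{k}f\rVert_{L^{3}}^{3}\lesssim[f]^{\frac12}\lVert\nabla\partial_{k}f\rVert_{L^{2}}^{2}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $f_{1}=f$ and $f_{2}=\partial_{k}f$. Let $S_{R}$ be a smooth Fourier cut-off to $\lvert\xi\rvert\leq2R$ which equals one for $\lvert\xi\rvert\leq R$. The integral of $\lvert f\rvert$ over a ball of radius $R^{-1}$ is at most $c[f]^{\frac12}R^{-2}$, so $\lVert S_{R}f_{j}\rVert_{L^{\infty}}\leq c[f]^{\frac12}R^{j}$. Given $\mu>0$, choose $R=R(\mu)$ so that this bound equals $\frac\mu2$. Then
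\begin{equation*}
\lvert\{\lvert f_{j}\rvert>\mu\}\rvert\lesssim\mu^{-2}\int_{\lvert\xi\rvert\geq R(\mu)}\lvert\hat f_{j}\rvert^{2}d\xi.
\end{equation*}
Multiplying by $3\mu^{2}$ and integrating in $\mu$ gives $\lVert f_{j}\rVert_{L^{3}}^{3}\lesssim[f]^{\frac12}\int\lvert\xi\rvert^{j}\lvert\hat f_{j}\rvert^{2}d\xi$, which implies both claims.
\end{proof}

The next lemma is a local energy estimate of a standard kind. What matters for us is its dependence on $E$. We denote by $\pi_{B}$ the mean of $\pi$ over $B$.

\begin{lemma}\label{L2}
Let $E\geq1$ and $r>0$. Suppose that $[u(t)]\leq E$ on a compact interval $I\subset[0,T)$ of length $\tau\leq r^{2}/E$. Then for every ball $B$ of radius $r$,
\begin{equation*}
\int_{I}\int_{B}\lvert\nabla u\rvert^{2}\lesssim Er,\hspace{5mm}\int_{I}\int_{B}\lvert u\rvert^{3}+\lvert\pi-\pi_{B}\rvert^{\frac32}\lesssim E^{\frac32}r\tau^{\frac12}.
\end{equation*}
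\end{lemma}

\begin{proof}
Let $\mathcal{D}$ and $\mathcal{F}$ be the suprema of the two left-hand sides over all balls of radius $r$; both are finite. Lemma \ref{L1}, applied to a cut-off of $u$, gives
\begin{equation*}
\int_{2B}\lvert u\rvert^{3}\lesssim Er^{\frac12}\lVert\nabla u\rVert_{L^{2}(3B)}+E^{\frac32}.
\end{equation*}
Split $\pi$ into the parts generated by $1_{2B}u\otimes u$ and by the remainder. The first is estimated by the Calder\'on-Zygmund theorem. On $B$, the gradient of the second is at most $c\sum_{l\geq0}(2^{l}r)^{-4}E2^{l}r\lesssim Er^{-3}$. Hence $\int_{B}\lvert\pi-\pi_{B}\rvert^{\frac32}\lesssim\int_{2B}\lvert u\rvert^{3}+E^{\frac32}$, and so
\begin{equation}\label{F}
\mathcal{F}\lesssim E(r\tau\mathcal{D})^{\frac12}+E^{\frac32}\tau.
\end{equation}
Now use \eqref{lei} with $\phi$ supported in $B$ and equal to one on $\frac12B$. After a covering, we obtain
\begin{equation*}
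\mathcal{D}\lesssim Er+\frac{E\tau}{r}+\frac{\mathcal{F}}{r}\lesssim Er+(Er\mathcal{D})^{\frac12}
\end{equation*}
because $\tau\leq r^{2}/E$. Thus $\mathcal{D}\lesssim Er$, and \eqref{F} gives the second claim.
\end{proof}

Let $\lVert f\rVert_{*}$ be the supremum of $\lVert f\rVert_{L^{6}(\omega)}$ over all unit cubes $\omega$. If $\Omega$ is a union of non-overlapping unit cubes, then H\"older's and Sobolev's inequalities on each cube give
\begin{equation}\label{cubes}
\int_{\Omega}\lvert f\rvert^{2}\lvert U\rvert^{2}\lesssim\lVert f\rVert_{*}^{2}\lVert U\rVert_{L^{2}(\Omega)}\lVert U\rVert_{H^{1}(\R^{3})}.
\end{equation}

\begin{lemma}\label{L3}
If $u$ solves \eqref{NS} in the class \eqref{class} and $\sup_{t<T}\lVert u(t)\rVert_{*}<\infty$, then $u$ extends in this class beyond $T$.
\end{lemma}

\begin{proof}
Testing \eqref{NSa} with $-\Delta u$ and using \eqref{cubes}, we find
\begin{equation*}
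\frac{d}{dt}\lVert\nabla u\rVert_{L^{2}}^{2}+\lVert\Delta u\rVert_{L^{2}}^{2}\leq\int\lvert u\rvert^{2}\lvert\nabla u\rvert^{2}\lesssim\lVert u\rVert_{*}^{2}\lVert\nabla u\rVert_{L^{2}}\lVert\nabla u\rVert_{H^{1}}.
\end{equation*}
By Young's and Gronwall's inequalities, $u\in L^{\infty}(0,T;H^{1})\cap L^{2}(0,T;H^{2})$. In particular $\nabla u\in L^{2}(0,T;L^{3})$, which implies $u\in L^{\infty}(0,T;H^{s})$ (\cite{Y}, Lemma 2.3). The local existence theorem then extends $u$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Constants in this section depend only on $p$ and $a$. Since $T<\infty$, we may lower $q$ until equality holds in \eqref{hyp}; that is,
\begin{equation}\label{pq}
2-\frac3p=\frac3q,\hspace{5mm}\frac32\leq q<\infty.
\end{equation}
Up to and including Proposition \ref{P:main}, we work on an interval $[t_{0}-1,t_{0}]\subset(0,T)$ and assume that, for some $E\geq1$,
\begin{equation}\label{H}
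\sup_{t\in[t_{0}-1,t_{0}]}[u(t)]\leq E,\hspace{5mm}\int_{t_{0}-1}^{t_{0}}\lVert g\rVert_{L^{p}}^{q}dt\leq\frac1E.
\end{equation}
At the end of the section we reduce to this situation by scaling.

\subsection{Estimate on planes}

For $\lambda\in\R$ and $v,\xi\in\R^{3}$, define
\begin{equation}\label{sigma}
\sigma_{\lambda}(v,\xi)\triangleq\lambda(a\cdot\xi)(v\cdot\xi)\left(\xi_{3}(v\cdot\xi)-\lvert\xi\rvert^{2}v_{3}\right)+\frac34(a\cdot\xi)^{2}\lvert\xi\rvert^{2}v_{3}^{2}.
\end{equation}
This is a quadratic form in $v$ and a quartic form in $\xi$. In $\sigma_{\lambda}(u,\nabla)\Theta$, all four derivatives fall on $\Theta$. The decomposition of the non-linear term is as follows.

\begin{proposition}\label{P:dec}
For every $\Theta\in C_{c}^{\infty}(\R^{3})$ and $\lambda\in\R$,
\begin{equation}\label{identity}
\int\sigma_{\lambda}(u,\nabla)\Theta=\lambda\int(\partial_{t}g-\Delta g)\Delta\Theta-\frac32\int u_{3}g\,\partial_{a}\Delta\Theta.
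\end{equation}
Moreover,
\begin{equation}\label{square}
\sigma_{1}(v,n^{(i)})=v_{i}^{2}+\frac12v_{3}^{2},\hspace{5mm}i=1,2,
\end{equation}
and if $\lvert n\rvert=1$ and $\lambda=n_{3}(a\cdot n)$, then
\begin{equation}\label{positive}
\sigma_{\lambda}(v,n)\geq\frac14(a\cdot n)^{2}\left(n_{3}^{2}(v\cdot n)^{2}+v_{3}^{2}\right).
\end{equation}
\end{proposition}

\begin{proof}
The field $\varphi$ in \eqref{mult} is divergence-free, so \eqref{NSa} gives
\begin{equation*}
\sum_{i,j}\int u_{i}u_{j}\partial_{j}\varphi_{i}=\int(\partial_{t}u-\Delta u)\cdot\varphi=-\int(\partial_{t}u_{3}-\Delta u_{3})\Delta\partial_{a}\Theta=\int(\partial_{t}g-\Delta g)\Delta\Theta,
\end{equation*}
where \eqref{NSb} removed the gradient part of $\varphi$. The operator acting on $\Theta$ on the left has as its symbol the coefficient of $\lambda$ in \eqref{sigma}. Also $\int u_{3}^{2}\partial_{a}^{2}\Delta\Theta=-2\int u_{3}g\,\partial_{a}\Delta\Theta$. This proves \eqref{identity}. Next,
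\begin{equation*}
\sigma_{1}(v,n^{(i)})=(v_{i}+v_{3})(v_{i}-v_{3})+\frac32v_{3}^{2},
\end{equation*}
which is \eqref{square}. Finally, with $y=n_{3}(v\cdot n)$, the left-hand side of \eqref{positive} equals $(a\cdot n)^{2}(y^{2}-yv_{3}+\frac34v_{3}^{2})$, and $\lvert yv_{3}\rvert\leq\frac12(y^{2}+v_{3}^{2})$.
\end{proof}

We now introduce the cut-off functions. Put $\epsilon\triangleq\frac{1}{26q}$. Let $\psi$ be the square of a smooth non-increasing function that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, so that $\lvert\psi'\rvert\lesssim\psi^{\frac12}$. For $0<r\leq e^{-1/\epsilon}$, set
\begin{equation*}
N_{r}\triangleq\epsilon\log\frac1r\geq1,\hspace{5mm}\zeta_{r}(x)\triangleq\psi\left(\frac{1}{N_{r}}\log\frac{\lvert x\rvert}{r}\right),\hspace{5mm}z_{r}\triangleq-x\cdot\nabla\zeta_{r}.
\end{equation*}
Then $\zeta_{r}$ equals one on $B_{r}(0)$ and decreases to zero across the annulus $\Omega_{r}\triangleq\{r\leq\lvert x\rvert\leq r^{1-\epsilon}\}$. By the chain rule,
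\begin{equation}\label{zeta}
0\leq z_{r}\lesssim N_{r}^{-1}\zeta_{r}^{\frac12}1_{\Omega_{r}},\hspace{5mm}\left\lvert\partial^{\beta}\zeta_{r}+z_{r}\partial^{\beta}\log\lvert x\rvert\right\rvert\lesssim N_{r}^{-2}\lvert x\rvert^{-\lvert\beta\rvert}1_{\Omega_{r}}
\end{equation}
for $1\leq\lvert\beta\rvert\leq4$.

Fix $0<\rho\leq e^{-2/\epsilon}$ and put
\begin{equation}\label{param}
\rho'\triangleq\rho^{1-\epsilon},\hspace{3mm}N\triangleq N_{\rho},\hspace{3mm}h\triangleq\frac{\rho}{10},\hspace{3mm}\tau\triangleq\frac{\rho^{2+4\epsilon}}{E}.
\end{equation}
Note that $N_{\rho'}\geq\frac N2\geq1$ and $\rho^{\epsilon}=e^{-N}\leq N^{-1}$. Fix also a time $t$ such that $I\triangleq[t-\tau,t]\subset[t_{0}-1,t_{0}]$. Take non-negative $\eta\in C_{c}^{\infty}(B_{1}(0))$ and $\chi\in C_{c}^{\infty}(-1,0)$, each of integral one, and define the average
\begin{equation*}
\av{f}(x)\triangleq\iint f(x+hy,t+\tau\mu)\eta(y)\chi(\mu)\,dy\,d\mu.
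\end{equation*}
In an expression $\av{f(u,x)}$ that depends explicitly on $x$, only the argument of $u$ is shifted. By \eqref{H}, $\int_{B}\av{\lvert u\rvert^{2}}\leq ER$ for every ball $B$ of radius $R$. Summing over dyadic shells, we obtain
\begin{equation}\label{shells}
\int_{\Omega_{r}}\frac{\av{\lvert u\rvert^{2}}}{\lvert x\rvert}\lesssim NE,\hspace{5mm}r\in\{\rho,\rho'\}.
\end{equation}

Let $F(y)\triangleq\frac{1}{12}\lvert y\rvert^{3}$ for $y\in\R$, so that $F'''=\frac12\sgn$ and $F''''=\delta$. We use the convention $\sgn0=0$. The measure $\delta(n\cdot x)dx$ is $\lvert n\rvert^{-1}$ times the area measure on the plane $n\cdot x=0$. For $x\neq0$, define
\begin{equation}\label{Adef}
A_{\lambda,n}(v,x)\triangleq\sum_{1\leq\lvert\beta\rvert\leq4}\frac{1}{\beta!}\,(\partial^{\beta}\log\lvert x\rvert)\,(\partial_{\xi}^{\beta}\sigma_{\lambda})(v,n)\,F^{(4-\lvert\beta\rvert)}(n\cdot x).
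\end{equation}
This is homogeneous of degree $-1$ in $x$, and $\lvert A_{\lambda,n}(v,x)\rvert\lesssim\lvert v\rvert^{2}\lvert x\rvert^{-1}$ when $\lvert\lambda\rvert,\lvert n\rvert\leq2$.

\begin{proposition}\label{P:plane}
Let $r\in\{\rho,\rho'\}$, $\lvert\lambda\rvert\leq2$ and $1\leq\lvert n\rvert\leq2$. Then
\begin{equation*}
\left\lvert\int\zeta_{r}\av{\sigma_{\lambda}(u,n)}\delta(n\cdot x)-\int z_{r}\av{A_{\lambda,n}(u,x)}\right\rvert\lesssim\frac EN.
\end{equation*}
\end{proposition}

\begin{proof}
Averaging the translates of \eqref{identity} gives
\begin{equation}\label{avid}
\int\av{\sigma_{\lambda}(u,\nabla)}\Theta=\lambda\int\av{\partial_{t}g-\Delta g}\Delta\Theta-\frac32\int\av{u_{3}g}\partial_{a}\Delta\Theta\triangleq I_{1}+I_{2}.
\end{equation}
The averages are smooth functions of $x$. Hence, by mollification, \eqref{avid} holds for $\Theta=\zeta_{r}(x)F(n\cdot x)$, whose fourth derivatives are measures. By Leibniz' formula and \eqref{zeta},
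\begin{equation*}
\sigma_{\lambda}(v,\nabla)\Theta=\zeta_{r}\sigma_{\lambda}(v,n)\delta(n\cdot x)-z_{r}A_{\lambda,n}(v,x)+O\left(N^{-2}\lvert v\rvert^{2}\lvert x\rvert^{-1}1_{\Omega_{r}}\right).
\end{equation*}
The last term contributes $O(E/N)$ by \eqref{shells}. It remains to estimate $I_{1}$ and $I_{2}$.

We have $\lvert\nabla^{2}\Theta\rvert\lesssim\lvert x\rvert$ and $\lvert\nabla^{3}\Theta\rvert\lesssim1$, and $\Theta$ is supported in $\lvert x\rvert\leq\rho^{1-2\epsilon}$. Thus
\begin{equation}\label{Theta}
\int\lvert\nabla^{2}\Theta\rvert\lesssim\rho^{4-8\epsilon},\hspace{5mm}\int\lvert\nabla^{3}\Theta\rvert\lesssim\rho^{3-6\epsilon}.
\end{equation}
Let $B$ be any ball of radius $\rho$. By H\"older's inequality, \eqref{pq}, \eqref{H} and \eqref{param},
\begin{equation}\label{gsmall}
\left(\frac1\tau\int_{I}\lVert g\rVert_{L^{3/2}(B)}^{\frac43}\right)^{\frac34}\lesssim\rho^{2-\frac3p}(E\tau)^{-\frac1q}=\rho^{\frac{1-4\epsilon}{q}}\leq\rho^{13\epsilon}.
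\end{equation}
Next, $\lVert u\rVert_{L^{3}(B)}^{4}\lesssim\lVert u\rVert_{L^{2}(B)}^{2}(\lVert\nabla u\rVert_{L^{2}(B)}^{2}+\rho^{-2}\lVert u\rVert_{L^{2}(B)}^{2})$, so Lemma \ref{L2} gives
\begin{equation}\label{uL3}
\left(\frac1\tau\int_{I}\lVert u\rVert_{L^{3}(B)}^{4}\right)^{\frac14}\lesssim\left(\frac{E^{2}\rho^{2}}{\tau}\right)^{\frac14}\leq E\rho^{-\epsilon}.
\end{equation}
In $\av{\partial_{t}g-\Delta g}$ we move the derivatives onto $\chi$ and $\eta$, at the cost of a factor $\tau^{-1}+h^{-2}\lesssim\tau^{-1}$. Since $\lVert g\rVert_{L^{1}(B)}\lesssim\rho\lVert g\rVert_{L^{3/2}(B)}$, \eqref{gsmall} and \eqref{uL3} yield, uniformly in $x$,
\begin{equation*}
\lvert\av{\partial_{t}g-\Delta g}\rvert\lesssim\tau^{-1}\rho^{-2+13\epsilon}=E\rho^{-4+9\epsilon},\hspace{5mm}\lvert\av{u_{3}g}\rvert\lesssim E\rho^{-3+12\epsilon}.
\end{equation*}
With \eqref{Theta}, this gives $\lvert I_{1}\rvert+\lvert I_{2}\rvert\lesssim E\rho^{\epsilon}\leq E/N$.
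\end{proof}

\subsection{Estimate of the cut-off terms}

Put $A\triangleq A_{1,n^{(1)}}+A_{1,n^{(2)}}$. We compare $A(v,x)$ with $m(x)\lvert v\rvert^{2}$, where
\begin{equation}\label{m}
m(x)\triangleq\frac{1}{2\lvert x\rvert^{2}}\sum_{i=1}^{2}\frac{x_{i}^{2}+\frac12x_{3}^{2}}{\lvert x_{i}\rvert+\lvert x_{3}\rvert}.
\end{equation}
A summand is understood to be zero when $x_{i}=x_{3}=0$. Each summand is Lipschitz and homogeneous of degree one, so $0\leq m\lesssim\lvert x\rvert^{-1}$ and $\lvert\nabla m\rvert\lesssim\lvert x\rvert^{-2}$. The error in the comparison is measured by
\begin{equation*}
D(v,\nu)\triangleq\lvert a\times\nu\rvert^{2}\left(v_{3}^{2}+\lvert e_{3}\times\nu\rvert^{2}\lvert v\times\nu\rvert^{2}\right),\hspace{5mm}\nu\in\mathbb{S}^{2}.
\end{equation*}

\begin{proposition}\label{P:alg}
For all $v\in\R^{3}$ and $x\neq0$,
\begin{equation*}
\left\lvert A(v,x)-m(x)\lvert v\rvert^{2}\right\rvert\lesssim\lvert x\rvert^{-1}\lvert v\rvert^{\frac53}D(v,x/\lvert x\rvert)^{\frac16}.
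\end{equation*}
\end{proposition}

\begin{proof}
By homogeneity we may assume that $v$ and $x=\nu$ are unit vectors. Let $\mathcal{Z}$ be the set of pairs $(v,\nu)\in\mathbb{S}^{2}\times\mathbb{S}^{2}$ that satisfy one of
\begin{equation*}
\text{(i) }\nu=\pm\frac{a}{\lvert a\rvert};\hspace{5mm}\text{(ii) }v_{3}=0,\ \nu=\pm e_{3};\hspace{5mm}\text{(iii) }v_{3}=0,\ \nu=\pm v.
\end{equation*}
If $D(v,\nu)=d^{6}$, then either $\lvert a\times\nu\rvert\leq d$, or else $\lvert v_{3}\rvert\leq d^{2}$ and one of $\lvert e_{3}\times\nu\rvert$, $\lvert v\times\nu\rvert$ is at most $d$. Since $d\lesssim1$, the distance from $(v,\nu)$ to $\mathcal{Z}$ is at most $cd$. It therefore suffices to prove
\begin{equation}\label{dist}
\lvert A(v,\nu)-m(\nu)\rvert\lesssim\operatorname{dist}((v,\nu),\mathcal{Z}).
\end{equation}

We first show that $A=m$ on $\mathcal{Z}$. Let $(v,\nu)\in\mathcal{Z}$ and $n=n^{(i)}$. The polynomial $\sigma_{1}(v,\cdot)$ is always divisible by $a\cdot\xi$, and
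\begin{equation}\label{horizontal}
\sigma_{1}(v,\xi)=(a\cdot\xi)\,\xi_{3}\,(v\cdot\xi)^{2}\hspace{5mm}\text{if }v_{3}=0.
\end{equation}
Hence in all three cases $\sigma_{1}(v,\xi)=(\nu\cdot\xi)\tilde\sigma(\xi)$ for a cubic form $\tilde\sigma$. Off the plane $n\cdot x=0$, Leibniz' formula gives
\begin{align*}
A_{1,n}(v,x)&=\partial_{\nu}\tilde\sigma(\nabla)\left(F(n\cdot x)\log\lvert x\rvert\right)\\
&=\partial_{\nu}\left(\tfrac12\tilde\sigma(n)\sgn(n\cdot x)\log\lvert x\rvert+f_{0}(x)\right),
\end{align*}
where $f_{0}$ is homogeneous of degree zero. At $x=\nu$ the derivative $\partial_{\nu}$ is radial and annihilates $f_{0}$. So if $n\cdot\nu\neq0$, then
\begin{equation}\label{residue}
A_{1,n}(v,\nu)=\frac12\tilde\sigma(n)\sgn(n\cdot\nu)=\frac{\sigma_{1}(v,n)}{2\lvert n\cdot\nu\rvert}=\frac{v_{i}^{2}+\frac12v_{3}^{2}}{2(\lvert\nu_{i}\rvert+\lvert\nu_{3}\rvert)},
\end{equation}
by \eqref{square} and because $\nu_{i}\nu_{3}\geq0$ on $\mathcal{Z}$.

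In cases (i) and (ii), the denominator in \eqref{residue} is positive and is the same for $i=1,2$. The two numerators add up to one, as they do in \eqref{m}, so $A(v,\nu)=m(\nu)$. In case (iii), \eqref{residue} is the $i$-th term of $m(\nu)$ if $\nu_{i}\neq0$. If $\nu_{i}=0$, then $n\cdot\nu=0$, and both \eqref{Adef} and the $i$-th term of $m(\nu)$ vanish. Thus $A=m$ on $\mathcal{Z}$.

Now $m$ and the terms of \eqref{Adef} with $\lvert\beta\rvert\geq2$ are Lipschitz on $\mathbb{S}^{2}\times\mathbb{S}^{2}$. The terms with $\lvert\beta\rvert=1$ add up to $\frac12\sgn(n\cdot\nu)\Sigma(v,\nu)$, where $\Sigma(v,\nu)\triangleq\nu\cdot\nabla_{\xi}\sigma_{1}(v,n)$ is a polynomial. For $(v',\nu')\in\mathcal{Z}$ we have
\begin{equation*}
\lvert\Sigma(v',\nu')\rvert\lesssim\lvert n\cdot\nu'\rvert.
\end{equation*}
Indeed, $\lvert n\cdot\nu'\rvert\geq2^{-\frac12}$ in cases (i) and (ii), while in case (iii) this follows from the double factor in \eqref{horizontal}. If $\sgn(n\cdot\nu)\neq\sgn(n\cdot\nu')$, then $\lvert n\cdot\nu'\rvert\lesssim\lvert\nu-\nu'\rvert$. Therefore, whether or not the signs agree,
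\begin{equation*}
\lvert\sgn(n\cdot\nu)\Sigma(v,\nu)-\sgn(n\cdot\nu')\Sigma(v',\nu')\rvert\lesssim\lvert v-v'\rvert+\lvert\nu-\nu'\rvert.
\end{equation*}
Taking $(v',\nu')$ to be a nearest point of $\mathcal{Z}$ proves \eqref{dist}.
\end{proof}

We define the weight $\Phi_{r}\triangleq z_{r}m\geq0$ and the plane energy
\begin{equation*}
P_{r}(x_{0})\triangleq\sum_{i=1}^{2}\int\zeta_{r}(x-x_{0})\av{u_{i}^{2}+\tfrac12u_{3}^{2}}(x)\,\delta(n^{(i)}\cdot(x-x_{0}))\,dx.
\end{equation*}
Since $\zeta_{\rho}\leq\zeta_{\rho'}$, we have
\begin{equation}\label{monotone}
P_{\rho}(x_{0})\leq P_{\rho'}(x_{0}).
\end{equation}

\begin{proposition}\label{P:scalar}
For $r\in\{\rho,\rho'\}$ and $x_{0}\in\R^{3}$,
\begin{equation*}
\left\lvert P_{r}(x_{0})-\int\Phi_{r}(x-x_{0})\av{\lvert u\rvert^{2}}\right\rvert\lesssim EN^{-\frac16}.
\end{equation*}
\end{proposition}

\begin{proof}
By translation we may take $x_{0}=0$. For $n\in\mathbb{S}^{2}$, apply Proposition \ref{P:plane} with $\lambda=n_{3}(a\cdot n)$. The integral containing $A_{\lambda,n}$ is $O(E)$ by \eqref{zeta} and \eqref{shells}. Thus \eqref{positive} gives
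\begin{equation*}
\int\zeta_{r}(a\cdot n)^{2}\av{n_{3}^{2}(u\cdot n)^{2}+u_{3}^{2}}\,\delta(n\cdot x)\lesssim E.
\end{equation*}
We integrate this over $n\in\mathbb{S}^{2}$. For fixed $x=\lvert x\rvert\nu$, the measure $\delta(n\cdot x)dn$ is $\lvert x\rvert^{-1}$ times arc length on the unit circle of $\nu^{\perp}$. The linear form $n\mapsto w\cdot n$ has norm $\lvert w\times\nu\rvert$ on $\nu^{\perp}$. By compactness, the $L^{2}$-norm on the unit circle of a product of at most three linear forms is comparable to the product of their norms. We conclude that
\begin{equation}\label{defect}
\int\zeta_{r}\frac{\av{D(u,x/\lvert x\rvert)}}{\lvert x\rvert}\lesssim E,
\end{equation}
which is smaller than the bound in \eqref{shells} by a factor $N$. Now
\begin{align*}
\int z_{r}\left\lvert\av{A(u,x)-m(x)\lvert u\rvert^{2}}\right\rvert&\lesssim\frac1N\left(\int_{\Omega_{r}}\frac{\av{\lvert u\rvert^{2}}}{\lvert x\rvert}\right)^{\frac56}\left(\int\zeta_{r}\frac{\av{D(u,x/\lvert x\rvert)}}{\lvert x\rvert}\right)^{\frac16}\\
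&\lesssim EN^{-\frac16}
\end{align*}
by Proposition \ref{P:alg}, \eqref{zeta}, H\"older's inequality, \eqref{shells} and \eqref{defect}. On the other hand, Proposition \ref{P:plane} with $\lambda=1$ and $n=n^{(1)},n^{(2)}$, together with \eqref{square}, gives $\lvert P_{r}(0)-\int z_{r}\av{A(u,x)}\rvert\lesssim E/N$.
\end{proof}

\subsection{$[u]$-estimate}

We now feed the estimate on planes into the local energy identity. Define
\begin{equation*}
K(r,t')\triangleq\sup_{x_{0}\in\R^{3}}\int\Phi_{r}(x-x_{0})\lvert u(x,t')\rvert^{2}dx.
\end{equation*}

\begin{proposition}\label{P:step}
With the notation \eqref{param}, and for every $y\in\R^{3}$,
\begin{align}
K(\rho,t)&\leq\sup_{t'\in I}K(\rho',t')+cEN^{-\frac16},\label{stepA}\\
\frac1\rho\int_{B_{h}(y)}\lvert u(t)\rvert^{2}&\leq\sup_{t'\in I}K(\rho,t')+cEN^{-\frac16}.\label{stepB}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $\phi\geq0$ is smooth, is supported in a ball of radius $2\rho'$, and satisfies $\lvert\nabla\phi\rvert\lesssim\rho^{-2}$ and $\lvert\nabla^{2}\phi\rvert\lesssim\rho^{-3}$. By \eqref{lei} and Lemma \ref{L2} with $r=2\rho'$, for every $t'\in I$,
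\begin{equation}\label{time}
\int\lvert u(t)\rvert^{2}\phi-\int\lvert u(t')\rvert^{2}\phi\leq c\left(\tau\rho^{-3}E\rho'+\rho^{-2}E^{\frac32}\rho'\tau^{\frac12}\right)\lesssim E\rho^{\epsilon}\leq\frac EN.
\end{equation}

For $r\in\{\rho,\rho'\}$ and $x_{0}\in\R^{3}$, let $\phi_{r}(x)\triangleq\int\Phi_{r}(x-x_{0}-hy')\eta(y')dy'$. Then
\begin{equation}\label{fubini}
\int\Phi_{r}(x-x_{0})\av{\lvert u\rvert^{2}}=\int_{-1}^{0}\chi(\mu)\int\lvert u(t+\tau\mu)\rvert^{2}\phi_{r}\,d\mu.
\end{equation}
The weight $\Phi_{r}$ vanishes on $B_{\rho}(0)$ and satisfies $\lvert\nabla\Phi_{r}\rvert\lesssim N^{-1}\lvert x\rvert^{-2}$. Hence, for all $t'\in I$,
\begin{equation}\label{mollify}
\int\lvert u(t')\rvert^{2}\lvert\phi_{r}-\Phi_{r}(\cdot-x_{0})\rvert\lesssim\frac\rho N\int_{\lvert x-x_{0}\rvert\geq\frac\rho2}\frac{\lvert u(t')\rvert^{2}}{\lvert x-x_{0}\rvert^{2}}\lesssim\frac EN.
\end{equation}
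From Proposition \ref{P:scalar}, \eqref{fubini} and \eqref{mollify} we obtain
\begin{equation}\label{Pupper}
P_{r}(x_{0})\leq\sup_{t'\in I}K(r,t')+cEN^{-\frac16}.
\end{equation}
The function $\phi_{\rho}$ is admissible in \eqref{time}. So \eqref{mollify}, \eqref{time}, \eqref{fubini} and Proposition \ref{P:scalar} give
\begin{equation*}
\int\Phi_{\rho}(x-x_{0})\lvert u(t)\rvert^{2}\leq P_{\rho}(x_{0})+cEN^{-\frac16}.
\end{equation*}
Combining this with \eqref{monotone} and with \eqref{Pupper} for $r=\rho'$ proves \eqref{stepA}.

To prove \eqref{stepB}, use \eqref{time} with $0\leq\rho\phi\leq1$, $\rho\phi=1$ on $B_{h}(y)$, and $\phi$ supported in $B_{2h}(y)$. This gives
\begin{equation*}
\frac1\rho\int_{B_{h}(y)}\lvert u(t)\rvert^{2}\leq\frac1\rho\int_{B_{3h}(y)}\av{\lvert u\rvert^{2}}+\frac{cE}{N}.
\end{equation*}
If $x\in B_{3h}(y)$, then $\lvert n^{(i)}\cdot(x-y)\rvert<5h$, and $\zeta_{\rho}(x-y-\mu e_{3})=1$ for $\lvert\mu\rvert\leq5h$. Since $n^{(i)}\cdot e_{3}=1$, it follows that
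\begin{equation*}
\int_{B_{3h}(y)}\av{\lvert u\rvert^{2}}\leq\int_{-5h}^{5h}P_{\rho}(y+\mu e_{3})\,d\mu\leq\rho\sup_{x_{0}}P_{\rho}(x_{0}).
\end{equation*}
Now \eqref{stepB} follows from \eqref{Pupper} for $r=\rho$.
\end{proof}

\begin{proposition}\label{P:main}
There is a constant $c_{0}$ such that, if \eqref{H} holds, then for every $0<\rho_{0}\leq e^{-2/\epsilon}$,
\begin{equation*}
[u(t_{0})]\leq\frac{c_{0}}{\rho_{0}}\lVert u(t_{0}-1)\rVert_{L^{2}}^{2}+c_{0}E\lvert\log\rho_{0}\rvert^{-\frac16}.
\end{equation*}
\end{proposition}

\begin{proof}
Balls of radius $r\geq\rho_{0}/10$ are handled by \eqref{energy}. Let $r<\rho_{0}/10$. Put $r_{1}=10r$ and $r_{k+1}=r_{k}^{1-\epsilon}$, and let $l$ be the last index with $r_{l}\leq\rho_{0}$. We apply \eqref{stepB} with $\rho=r_{1}$ and $t=t_{0}$, and then \eqref{stepA} with $\rho=r_{1},\dots,r_{l}$ in turn. Since $r_{k+1}\geq e^{2}r_{k}$ for $k\leq l$, the time intervals used have total length at most $r_{1}^{2}+\sum_{k\leq l}r_{k}^{2}\leq3\rho_{0}^{2}<1$. They therefore stay inside $[t_{0}-1,t_{0}]$, and we obtain
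\begin{equation*}
\frac{1}{10r}\int_{B_{r}(y)}\lvert u(t_{0})\rvert^{2}\leq\sup_{t'\in[t_{0}-1,t_{0}]}K(r_{l+1},t')+cE\sum_{k=1}^{l}\lvert\log r_{k}\rvert^{-\frac16}.
\end{equation*}
Because $\lvert\log r_{k}\rvert\geq(1-\epsilon)^{k-l}\lvert\log\rho_{0}\rvert$, the sum is at most $c\lvert\log\rho_{0}\rvert^{-\frac16}$. Finally $\Phi_{r_{l+1}}\lesssim r_{l+1}^{-1}\leq\rho_{0}^{-1}$, so the first term is at most $c\rho_{0}^{-1}\lVert u(t_{0}-1)\rVert_{L^{2}}^{2}$ by \eqref{energy}.
\end{proof}

We can now finish the proof of Theorem \ref{T2}. We may assume $u_{0}\neq0$. Fix $\rho_{0}\leq e^{-2/\epsilon}$ with $c_{0}\lvert\log\rho_{0}\rvert^{-\frac16}\leq\frac14$, and put $\Gamma\triangleq4c_{0}\rho_{0}^{-1}\lVert u_{0}\rVert_{L^{2}}^{2}$. Since $q<\infty$, there are $0<T_{0}<T_{1}<T$ with
\begin{equation*}
\Gamma\int_{T_{0}}^{T}\lVert g\rVert_{L^{p}}^{q}dt\leq1.
\end{equation*}
Let $T_{2}\in(T_{1},T)$ and $E\triangleq\sup_{0\leq t\leq T_{2}}[u(t)]<\infty$. We claim that
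\begin{equation}\label{Ebound}
E\leq\max\left\{1,\ \sup_{0\leq t\leq T_{1}}[u(t)],\ \Gamma(T_{1}-T_{0})^{-\frac12}\right\}.
\end{equation}
Suppose not, and put $\ell\triangleq\Gamma/E$, so that $\ell^{2}<T_{1}-T_{0}$. Let $t\in[T_{1},T_{2}]$ and $t_{0}=t/\ell^{2}$. The scaled energy is invariant under scaling, and by \eqref{pq},
\begin{equation*}
\int_{t_{0}-1}^{t_{0}}\lVert\partial_{a}(u_{\ell})_{3}\rVert_{L^{p}}^{q}dt'=\ell\int_{t-\ell^{2}}^{t}\lVert g\rVert_{L^{p}}^{q}dt'\leq\frac\ell\Gamma=\frac1E.
\end{equation*}
Thus $u_{\ell}$ satisfies \eqref{H}, and Proposition \ref{P:main} gives
\begin{equation*}
[u(t)]=[u_{\ell}(t_{0})]\leq\frac{c_{0}}{\rho_{0}\ell}\lVert u_{0}\rVert_{L^{2}}^{2}+\frac E4=\frac E2.
\end{equation*}
This holds for all $t\in[T_{1},T_{2}]$, while $\sup_{t\leq T_{1}}[u(t)]<E$. That contradicts the definition of $E$ and proves \eqref{Ebound}. The bound \eqref{Ebound} does not depend on $T_{2}$, so Theorem \ref{T2} follows.

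\section{Proof of Theorem \ref{T3}}

Let $M\geq1$ be an integer with $[u(t)]\leq M$ for all $t<T$. Constants in this section depend only on $M$ and $p$, unless indicated otherwise. We lower $q$ until $\frac2q+\frac3p=2$. Then $1\leq q<\infty$, and the $L^{q}_{t}L^{p}_{x}$-norm of $g$ is invariant under scaling. Replacing $u$ by $u_{\ell}$ with $\ell$ small does not change $M$. By the absolute continuity of the integral, we may therefore assume that
\begin{equation}\label{rescaled}
T>1,\hspace{5mm}\sup_{0\leq t\leq1}\lVert\nabla u(t)\rVert_{L^{2}}\leq1,\hspace{5mm}\sup_{1\leq t<T}\int_{t-1}^{t}\lVert g\rVert_{L^{p}}dt'\leq\gamma,
\end{equation}
where $\gamma=\gamma(M,p)>0$ will be chosen at the end.

For $x_{0}\in\R^{3}$ let $\theta(x)\triangleq(1+\lvert x-x_{0}\rvert^{2})^{-1}$. Then $\lvert\nabla\theta\rvert+\lvert\Delta\theta\rvert\lesssim\theta$ and $\int\theta\lvert u\rvert^{2}\lesssim1$. We use weighted versions of the four quantities of \cite{Y},
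\begin{align*}
&W\triangleq\int\theta\lvert\nabla_{1,2}u\rvert^{2},&&X\triangleq1+\int\theta\lvert\nabla u\rvert^{2},\\
&Y\triangleq\int\theta\lvert\nabla\nabla_{1,2}u\rvert^{2},&&Z\triangleq\int\theta\lvert\nabla^{2}u\rvert^{2},
\end{align*}
together with $J\triangleq\int\theta u_{3}^{2}\lvert\nabla u\rvert^{2}$. All estimates below are uniform in $x_{0}$.

\subsection{$W$- and $X$-estimates}

\begin{proposition}\label{P:V}
There is a constant $c_{1}>0$ such that $V\triangleq X+c_{1}W$ satisfies
\begin{equation*}
\frac{dV}{dt}+\frac12Z\leq c(X+J).
\end{equation*}
\end{proposition}

\begin{proof}
We tile $\R^{3}$ by unit cubes, apply Lemma \ref{L1} to a cut-off of $u$ around each cube, multiply by the value of $\theta$ at its center, and sum. This gives
\begin{equation}\label{wL3}
\int\theta\lvert u\rvert^{3}\lesssim X,\hspace{5mm}\int\theta\lvert\nabla_{1,2}u\rvert^{3}\lesssim X+Y,\hspace{5mm}\int\theta\lvert\nabla u\rvert^{3}\lesssim X+Z.
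\end{equation}
Put $\mathcal{N}_{k}\triangleq\sum_{i,j=1}^{3}\partial_{k}u_{i}\partial_{i}u_{j}\partial_{k}u_{j}$. Applying $\partial_{k}$ to \eqref{NSa} and testing with $2\theta\partial_{k}u$, we obtain
\begin{equation}\label{wid}
\frac{d}{dt}\int\theta\lvert\partial_{k}u\rvert^{2}+2\int\theta\lvert\nabla\partial_{k}u\rvert^{2}=-2\int\theta\mathcal{N}_{k}+\mathcal{R}_{k},
\end{equation}
where
\begin{equation*}
\mathcal{R}_{k}\triangleq\int\lvert\partial_{k}u\rvert^{2}(\Delta\theta+u\cdot\nabla\theta)+2\int\partial_{k}\pi\,\partial_{k}u\cdot\nabla\theta.
\end{equation*}
The weight $\theta$ belongs to the Muckenhoupt class $A_{1}$, so the Riesz transforms are bounded on $L^{\frac32}(\theta\,dx)$ \cite{CF}. Since $\nabla\pi=\nabla(-\Delta)^{-1}\nabla\cdot((u\cdot\nabla)u)$, we get $\int\theta\lvert\nabla\pi\rvert^{\frac32}\lesssim\int\theta\lvert u\rvert^{\frac32}\lvert\nabla u\rvert^{\frac32}$. H\"older's inequality and \eqref{wL3} then give
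\begin{equation}\label{Rk}
\lvert\mathcal{R}_{k}\rvert\lesssim X^{\frac13}(X+Z)^{\frac23}.
\end{equation}

We now decompose the non-linear term as in \cite{KZ,Y}. In $\mathcal{N}_{1}+\mathcal{N}_{2}$, every term with $i=3$ or $j=3$ contains a derivative of $u_{3}$. For the remaining terms, let $G\triangleq(\partial_{k}u_{j})_{j,k=1,2}$. By the Cayley-Hamilton theorem and \eqref{NSb},
\begin{equation*}
\sum_{i,j,k=1}^{2}\partial_{k}u_{i}\partial_{i}u_{j}\partial_{k}u_{j}=G^{2}:G=(\operatorname{tr}G)(\lvert G\rvert^{2}-\det G)=-\partial_{3}u_{3}(\lvert G\rvert^{2}-\det G).
\end{equation*}
So in every term we may integrate by parts to move a derivative off $u_{3}$. With \eqref{wid} and \eqref{Rk}, this yields
\begin{equation}\label{West}
\begin{split}
\frac{dW}{dt}+2Y&\leq c\int\theta\lvert u_{3}\rvert\lvert\nabla u\rvert(\lvert\nabla u\rvert+\lvert\nabla^{2}u\rvert)+cX^{\frac13}(X+Z)^{\frac23}\\
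&\lesssim J^{\frac12}(X+Z)^{\frac12}+X^{\frac13}(X+Z)^{\frac23}.
\end{split}
\end{equation}
Next, $\lvert\mathcal{N}_{k}\rvert\lesssim\lvert\nabla_{1,2}u\rvert\lvert\nabla u\rvert^{2}$ for all $k$, because the terms with $i=k=3$ contain $\partial_{3}u_{3}=-\partial_{1}u_{1}-\partial_{2}u_{2}$. By \eqref{wL3}, \eqref{wid} and \eqref{Rk},
\begin{equation*}
\frac{dX}{dt}+2Z\leq c(X+Y)^{\frac13}(X+Z)^{\frac23}.
\end{equation*}
Young's inequality gives $\frac{dX}{dt}+Z\leq c_{1}(X+Y)$ for some $c_{1}$. We add $c_{1}$ times \eqref{West}, which absorbs $c_{1}Y$, and apply Young's inequality once more.
\end{proof}

\subsection{$J$-estimate}

The hypothesis on $g$ says that $u_{3}$ is locally close to a function of two variables. This allows us to estimate $J$ as in two dimensions.

\begin{proposition}\label{P:J}
There is a constant $c_{2}\geq1$ with the following property. Let $1\leq t<T$, let $L$ be a positive integer, and suppose that $X\leq H$ on $[t-1,t]$ for all $x_{0}\in\R^{3}$. Then for all $x_{0}$,
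\begin{equation*}
X(t)\leq c_{2}\left(1+\frac{H^{2}}{L}+c(H,L)\gamma^{\frac45}\right),
\end{equation*}
where $c(H,L)$ depends only on $H,L,M$ and $p$.
\end{proposition}

\begin{proof}
By Sobolev's inequality, $\lVert u\rVert_{*}^{2}\lesssim H$ on $[t-1,t]$. Let $Q$ be a cube with center $x_{0}$, side length $2L$, and one edge parallel to $a$. Let $w$ be the average of $u_{3}$ over the segments of $Q$ parallel to $a$. It is a function on the square cross-section $Q'$ of $Q$, and
\begin{equation*}
\lVert w\rVert_{L^{2}(Q')}^{2}\leq\frac{1}{2L}\int_{Q}\lvert u\rvert^{2}\lesssim1,\hspace{5mm}\lVert\nabla w\rVert_{L^{2}(Q')}^{2}\leq\frac{1}{2L}\int_{Q}\lvert\nabla u\rvert^{2}.
\end{equation*}
Ladyzhenskaya's inequality on $Q'$ gives, with a constant independent of $L$,
\begin{equation*}
\lVert w\rVert_{L^{4}(Q')}^{4}\lesssim\kappa\triangleq1+\frac1L\int_{Q}\lvert\nabla u\rvert^{2}.
\end{equation*}
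Moreover, $\lVert u_{3}-w\rVert_{L^{1}(Q)}\lesssim L\lVert g\rVert_{L^{1}(Q)}$ and $\lVert u_{3}-w\rVert_{L^{6}(Q)}\leq2\lVert u\rVert_{L^{6}(Q)}$. By interpolation,
\begin{equation}\label{fluct}
\lVert u_{3}-w\rVert_{L^{4}(Q)}^{8}\leq\lVert u_{3}-w\rVert_{L^{1}(Q)}^{\frac45}\lVert u_{3}-w\rVert_{L^{6}(Q)}^{\frac{36}{5}}\leq c(H,L)\lVert g\rVert_{L^{p}}^{\frac45}.
\end{equation}

Put $U\triangleq\theta^{\frac12}\nabla u$, so that $\lVert U\rVert_{L^{2}}^{2}\leq X$ and $\lVert U\rVert_{H^{1}}^{2}\lesssim X+Z$. We split
\begin{equation*}
J\leq2\int_{Q}w^{2}\lvert U\rvert^{2}+2\int_{Q}(u_{3}-w)^{2}\lvert U\rvert^{2}+\int_{\R^{3}\setminus Q}u_{3}^{2}\lvert U\rvert^{2}\triangleq II_{1}+II_{2}+II_{3}.
\end{equation*}
For $II_{1}$ we use Ladyzhenskaya's inequality on each plane orthogonal to $a$, for $II_{2}$ its three-dimensional version, and for $II_{3}$ the inequality \eqref{cubes}:
\begin{align*}
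II_{1}&\lesssim\kappa^{\frac12}X^{\frac12}(X+Z)^{\frac12},\\
II_{2}&\lesssim\lVert u_{3}-w\rVert_{L^{4}(Q)}^{2}X^{\frac14}(X+Z)^{\frac34},\\
II_{3}&\lesssim H\lVert U\rVert_{L^{2}(\R^{3}\setminus Q)}(X+Z)^{\frac12}.
\end{align*}
We insert these bounds into Proposition \ref{P:V}. Using Young's inequality, \eqref{fluct}, $X\leq H$ and $X\leq V$, we obtain
\begin{equation}\label{gronwall}
\frac{dV}{dt}\leq c\kappa V+cH^{2}\lVert U\rVert_{L^{2}(\R^{3}\setminus Q)}^{2}+c(H,L)\lVert g\rVert_{L^{p}}^{\frac45}.
\end{equation}

Dividing $[t-1,t]$ into $M$ equal parts and applying Lemma \ref{L2} to each, we see that $\int_{t-1}^{t}\int_{B_{r}(x_{0})}\lvert\nabla u\rvert^{2}\lesssim r$ for all $r\geq1$. Summing over dyadic shells gives
\begin{equation*}
\int_{t-1}^{t}(X+\kappa)\,dt'\lesssim1,\hspace{5mm}\int_{t-1}^{t}\lVert U\rVert_{L^{2}(\R^{3}\setminus Q)}^{2}dt'\lesssim\frac1L,
\end{equation*}
with constants independent of $H$ and $L$. In particular, there is $t'\in(t-1,t)$ with $V(t')\lesssim X(t')\lesssim1$. The proposition follows from Gronwall's inequality for \eqref{gronwall} on $[t',t]$ and from \eqref{rescaled}.
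\end{proof}

We now choose $H=4c_{2}$, then an integer $L\geq H^{2}$, and finally $\gamma$ so small that $c(H,L)\gamma^{\frac45}\leq1$. The function $t\mapsto\sup_{x_{0}}X(t)$ is continuous on $[0,T)$, because $u\in C([0,T);H^{1})$ and $\theta\leq1$. By \eqref{rescaled} it is at most $2<H$ on $[0,1]$. If it reached the value $H$ for the first time at some $t\in(1,T)$, Proposition \ref{P:J} would give $H\leq3c_{2}$, which is false. Hence $\lVert u(t)\rVert_{*}^{2}\lesssim H$ on $[0,T)$, and Lemma \ref{L3} completes the proof of Theorem \ref{T3}.

\section{Further Discussion}

We have not proved the one-entry criterion on the critical line. The endpoint $\partial_{j}u_{k}\in L^{\infty}(0,T;L^{\frac32}(\R^{3}))$ remains open, as does the range $2-\frac1q<\frac2q+\frac3p\leq2$ for finite $q$. In the latter range, Theorem \ref{T3} shows that only the bound \eqref{typeI} is missing.

The restriction in \eqref{hyp} has a single source. Estimate \eqref{time} controls the energy at scale $\rho$ only over times shorter than $\rho^{2}/E$, and \eqref{energy} allows $E$ to be of order $\rho^{-1}$. We must therefore control $g$ on time intervals of length about $\rho^{3}$ rather than $\rho^{2}$, which costs nothing exactly when $q=\infty$.

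Finally, Section 3 relies on the positivity of $u\otimes u$. For the magnetohydrodynamics system with magnetic field $B$, the corresponding tensor $u\otimes u-B\otimes B$ has no sign, and we do not know whether an analogue of Theorem \ref{T2} holds.

\end{document}
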